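\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\qwB}{\mathsf{qw}\mathscr{B}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\Add}{\mathsf{A}}
\newcommand{\Cnr}{\mathsf{R}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\sss}{\mathsf{s}}
\newcommand{\ttt}{\mathsf{t}}
\newcommand{\oC}{\mathbb{C}}
\newcommand{\bref}[1]{\textup{\textbf{\ref{#1}}}}

\swapnumbers
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Cor}[subsection]{Corollary}
\newtheorem{Lemma}[subsection]{Lemma}
\newtheorem{lemma}[subsubsection]{Lemma}

\begin{document}

\title[Seminormal form of the quantum walled Brauer algebra]{Quantum
  walled Brauer algebra: cups, caps, and a short proof of the seminormal
  form}
\author{Claude}
\date{Autonomous unpublished manuscript}

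\begin{abstract}
  We give a short, self-contained proof of the theorem of Semikhatov and
  Tipunin that describes the seminormal representations of the quantum
  walled Brauer algebra and the spectrum of its Jucys--Murphy elements.
  The contraction generator is factored into a cup and a cap, and the
  relations involving it follow from the partial fraction expansion of one
  rational function.  The spectrum is then obtained without any further
  summation.
\end{abstract}

\maketitle

\section{Introduction}
We consider the quantum walled Brauer algebra $\qwB_{m,n}$, which is
generated by two commuting Hecke algebras and a contraction $\EE$.  It was
introduced by Kosuda and Murakami~\cite{KM}, who studied its irreducible
representations in connection with $U_q(g\ell_N)$ acting on mixed tensors,
and, with two independent parameters, by Leduc~\cite{L}.  Semikhatov and
Tipunin wrote explicit matrices for the generators in a basis of triples of
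tableaux and showed that, for generic parameters,
\begin{itemize}
\item[(i)] these matrices define a representation
  \cite[Theorem~5.4]{ST}, and
\item[(ii)] the Jucys--Murphy elements act diagonally, with eigenvalues
  read off from the tableaux \cite[Theorem~5.7]{ST}.
\end{itemize}
Our purpose is to prove both statements more simply.  We keep all the
normalization freedom allowed in~\cite{ST} and assume only a finite list of
inequalities on the parameters.

The difficulty in (i) lies in the two quintic relations, which contain the
element $\EE g_1h_1^{-1}\EE$.  In~\cite{ST}, the tableaux are divided into
six classes, and this element is calculated as a sum over the ways of moving
two boxes.  As a tangle, however, it is just two nested caps followed by two
nested cups, and we show that its matrix factors in the same way.  The
factorization comes from one divided difference of a rational function.  The
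quintic relations then say that a symmetric expression summed against an
antisymmetric one gives zero.

The proof of (ii) in~\cite{ST} requires constructing an invariant scalar
product and evaluating a sum over the rows of a Young diagram.  We need
neither.  The difference between the critical Jucys--Murphy element and its
expected value commutes with a Hecke subalgebra and annihilates the image of
the cup, which forces it to vanish.  We do not rederive the formula for the
scalar product, nor the results of~\cite{ST} on Baxterization and link
states, which are independent of (i) and~(ii).

Several related results are known.  For the classical algebra, Grinko,
Burchardt, and Ozols~\cite{GBO} obtained the orthogonal form by checking the
relations directly.  In the quantum case, Si and Song~\cite{SS} constructed
orthogonal bases from a cellular basis and found the diagonal entries of
$\EE$ by Schur--Weyl duality, and Brundan~\cite{B} studied Jucys--Murphy
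eigenvalues in the setting of the oriented skein category.  Our argument
uses no cellular structure or quantum groups.

The individual tools are not new.  Our rational function is a $q$-version of
the generating function of Kerov's transition measure~\cite{K}.  Functions of
this kind were applied to Brauer-type algebras by Nazarov~\cite{N} (also
see~\cite{AMR,SS}), and residues are used in~\cite{ST} as well.  The
commutation of the critical Jucys--Murphy element with the Hecke subalgebra
is observed in~\cite{ST}.  The other identity that we use for this element
has additive counterparts in~\cite{N,SS}, and deducing a spectrum from such
local identities follows~\cite{N,OV}.

In Sec.~\ref{sec:algebra}, we define the algebra and its Jucys--Murphy
elements.  In Sec.~\ref{sec:seminormal}, we prove~(i).  In
Sec.~\ref{sec:spectrum}, we prove~(ii) and deduce that all irreducible
representations are obtained.  The standard facts about Hecke algebras are
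proved in Appendix~\ref{app:Hecke}.

\section{$\qwB_{m,n}$ and its Jucys--Murphy elements}\label{sec:algebra}

\subsection{The parameters}
We fix $m,n\geq1$ and nonzero complex numbers $\alpha$, $\beta$, $\kappa$,
$\theta$, and set $q=-\beta/\alpha$.  Throughout, the parameters are
\emph{generic} in the sense that
\begin{equation}\label{generic}
  q^k\neq1\quad\text{for } 1\leq k\leq\max(m,n),\qquad
  \theta\neq-q^k\quad\text{for } |k|\leq m+n-2.
\end{equation}
In~\cite{ST}, the Hecke generators have the eigenvalues $\alpha$ and
$\beta$, and the contraction satisfies
$\EE^2=\frac{1+\theta}{\kappa(\alpha+\beta)}\EE$ and
$\EE g_1\EE=\EE h_1\EE=\kappa^{-1}\EE$.  We can divide the Hecke generators,
together with $\alpha$, $\beta$, $\kappa^{-1}$, and the functions $\eta$,
$\zeta$ appearing below, by $\sqrt{-\alpha\beta}$.  This changes neither
$q$, $\theta$, nor the Jucys--Murphy elements.  We therefore assume that
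$\alpha\beta=-1$, and write
\begin{equation*}
  z=\alpha+\beta,\qquad e=\kappa z\,\EE,\qquad\text{so that}\quad
  z^2=-(1-q)(1-q^{-1})\neq0.
\end{equation*}

\subsection{Generators and relations}
The algebra $\qwB_{m,n}$ is generated by $g_1,\dots,g_{m-1}$, by
$h_1,\dots,h_{n-1}$, and by $e$.  The $g_j$ commute with the $h_i$, each of
the two families satisfies the braid relations, and $g_j^2=zg_j+1$,
$h_i^2=zh_i+1$.  The remaining relations, imposed whenever the generators in
them exist, are
\begin{gather}
  eg_j=g_je,\qquad eh_i=h_ie\qquad(i,j\geq2),\label{far}\\
  e^2=(1+\theta)e,\qquad eg_1e=eh_1e=ze,\label{loops}\\
  (g_1-h_1)\Omega=0=\Omega(g_1-h_1),\qquad
  \text{where }\Omega=eg_1h_1^{-1}e.\label{quintic}
\end{gather}
The algebra so presented is isomorphic to the algebra of oriented tangles
and has dimension $(m+n)!$ \cite[Sec.~1]{DDS}.  (The presentation there has
$g_1^{-1}h_1$ in $\Omega$, which gives the same element by~\eqref{loops}.)
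We use the dimension only in~\bref{cor}.

\subsection{Jucys--Murphy elements}
With $e_i=h_{i-1}^{-1}\cdots h_1^{-1}\,e\,h_1^{-1}\cdots h_{i-1}^{-1}$ for
$1\leq i\leq n$, we set
\begin{equation}\label{JM}
  \begin{alignedat}{3}
    J_1&=1,&\qquad J_{k+1}&=h_{n-k}J_kh_{n-k}&\quad&(1\leq k<n),\\
    J_{n+1}&=1-e_1-\dots-e_n,&\qquad J_{n+j+1}&=g_jJ_{n+j}g_j&&(1\leq j<m).
  \end{alignedat}
\end{equation}
These are the elements $J(n)_k$ of \cite[Sec.~2.4]{ST}.  As a tangle, $J_k$
is the $k$th strand from the right encircling all the strands to its right.
The sum for $J_{n+1}$ results from undoing its $n$ clasps one at a time by
the skein relation, which equates a clasp of oppositely oriented strands
to~$1-e$.

\begin{Lemma}\label{lemma:J}
  The element $J_{n+1}$ commutes with all the $h_i$, and
  $J_nJ_{n+1}e=-\theta e$.
\end{Lemma}
For tangles, both statements are seen by sliding a crossing or a cup through
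the encircling strands.  We also give an algebraic proof.

Because $e_{i+1}=h_i^{-1}e_ih_i^{-1}$ and $h_i^{-1}=h_i-z$, we have
\begin{equation*}
  h_i(e_i+e_{i+1})=h_ie_i+e_ih_i-ze_i=(e_i+e_{i+1})h_i.
\end{equation*}
For $l<i$, $h_i$ commutes with every factor of $e_l$.  For $l>i+1$, the
braid relations turn $h_i$ into $h_{i+1}$ as it passes through the left
string of $e_l$; it then commutes with $e$ and is turned back into $h_i$ by
the right string.  This proves the first statement.

Next, the braid relations allow defining
$v_i=h_i^{-1}\cdots h_1^{-1}\cdots h_i^{-1}
=h_1^{-1}\cdots h_i^{-1}\cdots h_1^{-1}$.  From~\eqref{loops},
$eh_1^{-1}e=-z\theta e$, and hence $e_{i+1}e=-z\theta v_ie$.  Therefore,
\begin{equation*}
  J_{n+1}e=-\theta\,(1-zv_1-\dots-zv_{n-1})\,e.
\end{equation*}
The bracket is $J_n^{-1}=h_1^{-1}\cdots h_{n-1}^{-2}\cdots h_1^{-1}$, as is
seen by repeatedly substituting $h_i^{-2}=1-zh_i^{-1}$ in the middle of this
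word.\qed

\section{Seminormal representations}\label{sec:seminormal}
We fix Young diagrams $\lambda'$ and $\lambda$ with
$f=m-|\lambda'|=n-|\lambda|\geq0$.  The definitions in
\bref{sec:boxes}--\bref{sec:action} are those of \cite[Secs.~5.1--5.3]{ST}.

\subsection{Boxes}\label{sec:boxes}
The box in row $i$ and column $j$ has the \emph{value} $q^{i-j}$.  For a
diagram $\mu$, let $\Add(\mu)$ be the set of addable boxes and $\Cnr(\mu)$
the set of corners (removable boxes).  These boxes lie on distinct
diagonals, with addable and removable ones alternating, so that
$|\Add(\mu)|=|\Cnr(\mu)|+1$.  The extreme diagonals are at most $|\mu|+1$
apart.  For $|\mu|<\max(m,n)$, the values are therefore distinct, and we use
the same letter for a box and its value.  For $b\in\Add(\mu)$, we put
\begin{equation*}
  p_\mu(b)=\frac{\prod_{\delta\in\Cnr(\mu)}(1-\delta/b)}
  {\prod_{a\in\Add(\mu),\;a\neq b}(1-a/b)}\neq0.
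\end{equation*}

\subsection{Standard triples and weights}
A \emph{standard triple} $\ttt=(B,S,W)$ consists of a standard tableau $W$
with the entries $1,\dots,n$ on a diagram $\Lambda\supseteq\lambda$, called
the \emph{shape} of $\ttt$, and a distribution of $1',\dots,m'$ over the
boxes of $\lambda'$ and $\Lambda/\lambda$.  The filling $B$ of $\lambda'$
must increase, and the filling $S$ of $\Lambda/\lambda$ must decrease, along
rows and columns.  We let $\TT_{m,n}$ be the set of standard triples and
$\LL_{m,n}$ the vector space with this basis.  We also use $\TT_{m-k,n-k}$
and $\LL_{m-k,n-k}$ with the same $\lambda'$ and $\lambda$; for $k>f$, the
set is empty.

The \emph{weight} of $\ttt$ is $(x_1,\dots,x_n;y_1,\dots,y_m)$, where $x_k$
is the value of the box containing $k$, and
\begin{equation*}
  y_j=\begin{cases}
    b,&\text{$j'$ stands in a box of value $b$ in $B$},\\
    -\theta/b,&\text{$j'$ stands in a box of value $b$ in $S$}.
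  \end{cases}
\end{equation*}
We let $X_k$ and $Y_j$ be the diagonal operators on $\LL_{m,n}$ with these
eigenvalues.

A triple is \emph{mobile} if $n$ and $1'$ occupy the same box of $\Lambda$.
This box is then a corner.  Deleting it and lowering the primed entries by
one, we obtain a triple in $\TT_{m-1,n-1}$.  Conversely, a triple
$\sss\in\TT_{m-1,n-1}$ of shape $\mu$ and any $b\in\Add(\mu)$ determine a
mobile triple $\sss^b\in\TT_{m,n}$.  We write $\rr^{ab}$ for $(\rr^a)^b$.

\subsection{The action of the generators}\label{sec:action}
Let
\begin{equation*}
  d(x)=\frac{z}{1-x},\qquad
  F(x)=\frac{(1-qx)(1-x/q)}{(1-x)^2}=1+d(x)\,d(1/x).
\end{equation*}
We choose any functions $\eta$ and $\zeta$ such that
\begin{equation}\label{etazeta}
  \eta(x)\eta(1/x)=\zeta(x)\zeta(1/x)=F(x),\qquad
  \chi(x)\chi(y)=\chi(xy),\quad\text{where }\chi=\eta\zeta/F,
\end{equation}
for arguments different from $0$, $1$, and $q^{\pm1}$.  Let $\sigma_k$
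transpose the entries $k$ and $k+1$, and let $\sigma'_j$ transpose $j'$ and
$(j+1)'$.  We define
\begin{align}
  h_{n-k}\,\ttt&=d(x_k/x_{k+1})\,\ttt+\eta(x_k/x_{k+1})\,\sigma_k\ttt,
  \label{h-acts}\\
  g_j\,\ttt&=d(y_j/y_{j+1})\,\ttt+\zeta(y_j/y_{j+1})\,\sigma'_j\ttt.
  \label{g-acts}
\end{align}
Here and below, \emph{a term whose filling is not a standard triple is
omitted}.  This happens when the two entries are adjacent in a row or a
column of one tableau, and the remaining coefficient is then $d(q)=\alpha$
or $d(1/q)=\beta$, respectively.  Finally, $e$ annihilates the nonmobile
triples, and for $\sss\in\TT_{m-1,n-1}$ of shape~$\mu$,
\begin{equation}\label{e-acts}
  e\,\sss^a=(1+\theta/a)\sum_{b\in\Add(\mu)}p_\mu(b)\,\sss^b.
\end{equation}

\begin{Thm}\label{Thm:action}
  Formulas \eqref{h-acts}--\eqref{e-acts} make $\LL_{m,n}$ a
  $\qwB_{m,n}$-module.
\end{Thm}

\subsection{Proof}
The operators $g_j$ and $h_i$ commute because the former involve only
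$(B,S)$ and the latter only $W$.  The Hecke relations are checked in
Appendix~\ref{app:Hecke}.  It remains to prove
\eqref{far}--\eqref{quintic}.

\subsubsection{The cup and the cap}
We have $e=\iota\pi$, where the \emph{cup}
$\iota:\LL_{m-1,n-1}\to\LL_{m,n}$ and the \emph{cap}
$\pi:\LL_{m,n}\to\LL_{m-1,n-1}$ are
\begin{equation*}
  \iota\,\sss=\sum_{b\in\Add(\mu)}p_\mu(b)\,\sss^b,\qquad
  \pi\,\sss^b=(1+\theta/b)\,\sss,\qquad
  \pi\,\ttt=0\ \text{ for nonmobile $\ttt$}.
\end{equation*}
The generators $g_j$ and $h_i$ with $i,j\geq2$ preserve the shape and the
positions of $n$ and $1'$.  Hence, $\iota$ and $\pi$ intertwine them with
$g_{j-1}$ and $h_{i-1}$ acting on $\LL_{m-1,n-1}$.  This proves~\eqref{far}.

For a diagram $\mu$ with $|\mu|<n$, we introduce the notation
\begin{equation*}
  \langle\psi(b)\rangle_\mu=\sum_{b\in\Add(\mu)}(1+\theta/b)\,p_\mu(b)\,\psi(b),
  \qquad
  \Phi_\mu(u)=(u+\theta)\,
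  \frac{\prod_{\delta\in\Cnr(\mu)}(u-\delta)}{\prod_{b\in\Add(\mu)}(u-b)}.
\end{equation*}

\begin{lemma}\label{lemma:Phi}
  We have $\Phi_\mu(0)=-\theta$ and
  \begin{equation}\label{sum-rule}
    \langle d(u/b)\rangle_\mu=z\bigl(1-\Phi_\mu(u)\bigr).
  \end{equation}
  If $\mu$ is obtained by adding a box $a$ to $\nu$, then
  \begin{equation}\label{growth}
    \Phi'_\mu(a)=-\frac{(1+\theta/a)\,p_\nu(a)}{z^2a},\qquad
    p_\mu(b)=\frac{p_\nu(b)}{F(a/b)}\quad\text{for } b\in\Add(\nu),\ b\neq a.
  \end{equation}
\end{lemma}
Indeed, $\Phi_\mu(\infty)=1$, and the poles of $\Phi_\mu$ are simple, with
the residues $(b+\theta)p_\mu(b)$.  Equation~\eqref{sum-rule} is the
resulting partial fraction expansion.  When $a$ is added to $\nu$, it changes
from an addable box into a corner.  On each of the two neighboring
diagonals, exactly one of two things happens: a corner is lost or an addable
box appears.  Hence,
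\begin{equation*}
  \Phi_\mu(u)=\Phi_\nu(u)\,\frac{(u-a)^2}{(u-qa)(u-a/q)}
  =\frac{\Phi_\nu(u)}{F(a/u)}.
\end{equation*}
It follows that $\Phi_\mu(0)=\Phi_\emptyset(0)=-\theta$.  The leading terms
at $u=a$ and at $u=b$ give the two formulas in~\eqref{growth}.\qed

\subsubsection{The loop relations}
We fix $\sss\in\TT_{m-1,n-1}$ of shape $\mu$, and set $a=x_{n-1}(\sss)$ if
$n\geq2$ and $c=-\theta/y_1(\sss)$ if $m\geq2$.  \emph{Both $a$ and $c$ are
zeros of $\Phi_\mu$.}  Indeed, $a$ is a corner of $\mu$.  So is $c$ if the
entry $1'$ of $\sss$ is in $S$; otherwise, $1'$ is in the first box of $B$,
and $c=-\theta$.  With $\sigma=\sigma_{n-1}$ and $\sigma'=\sigma'_1$, we
have
\begin{equation}\label{local}
  h_1\sss^b=d(a/b)\,\sss^b+\eta(a/b)\,\sigma\sss^b,\qquad
  g_1\sss^b=d(c/b)\,\sss^b+\zeta(c/b)\,\sigma'\sss^b.
\end{equation}
The triples $\sigma\sss^b$ and $\sigma'\sss^b$ are not mobile.  Therefore,
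$z\pi\iota$, $\pi h_1\iota$, and $\pi g_1\iota$ multiply $\sss$ by the
values of~\eqref{sum-rule} at $u=0$, $a$, and $c$, respectively.  Thus,
\begin{equation}\label{small-loops}
  \pi\iota=1+\theta,\qquad \pi h_1\iota=\pi g_1\iota=z,
\end{equation}
which proves~\eqref{loops}.

\subsubsection{Factoring $\Omega$}
Let $m,n\geq2$.  We calculate $\pi g_1h_1^{-1}\iota\,\sss$
from~\eqref{local} and $h_1^{-1}=h_1-z$.  Of the four terms in
$g_1h_1^{-1}\sss^b$, only $\sss^b$ and $\sigma\sigma'\sss^b$ can be mobile.

The terms with $\sss^b$ contribute $\sss$ times the value at $u=c$ of
\begin{equation*}
  \bigl\langle(d(a/b)-z)\,d(u/b)\bigr\rangle_\mu
  =za\,\Bigl\langle\frac{d(a/b)-d(u/b)}{a-u}\Bigr\rangle_\mu
  =z^2a\,\frac{\Phi_\mu(u)}{a-u},
\end{equation*}
where we used \eqref{sum-rule} and $\Phi_\mu(a)=0$.  Now, $a=c$ if and only
if $\sss$ is itself mobile.  If it is not, the above value is zero, and no
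$\sigma\sigma'\sss^b$ is mobile either, so that
$\pi g_1h_1^{-1}\iota\,\sss=0$.

If $\sss=\rr^a$ is mobile, with $\rr\in\TT_{m-2,n-2}$ of shape $\nu$, the
value is $-z^2a\Phi'_\mu(a)=(1+\theta/a)p_\nu(a)$.  Moreover,
$\sigma\sigma'\rr^{ab}$ is standard exactly when $b\in\Add(\nu)$.  It is
then equal to $\rr^{ba}$, and by~\eqref{growth} its coefficient in
$g_1h_1^{-1}\iota\,\sss$ is
$p_\mu(b)\eta(a/b)\zeta(a/b)=\chi(a/b)p_\nu(b)$.  Setting $\chi(1)=1$, we
can combine the two contributions:
\begin{equation}\label{key}
  \pi g_1h_1^{-1}\iota\;\rr^a
  =(1+\theta/a)\sum_{b\in\Add(\nu)}\chi(a/b)\,p_\nu(b)\,\rr^b.
\end{equation}
Apart from the factor $\chi$, this is~\eqref{e-acts} for $\LL_{m-1,n-1}$.

To absorb that factor, we fix $a_0\in\Add(\nu)$ for each $\nu$ and put
$\varphi(a)=\chi(a/a_0)$.  The ratio of two distinct addable boxes of $\nu$
is $q^k$ with $2\leq|k|\leq n-1$, and so differs from $1$ and $q^{\pm1}$.
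Conditions~\eqref{etazeta}, which include $\chi(x)\chi(1/x)=1$, thus give
\begin{equation}\label{phi}
  \chi(a/b)=\frac{\varphi(a)}{\varphi(b)},\qquad
  \frac{\zeta(a/b)}{\varphi(a)}=\frac{\eta(b/a)}{\varphi(b)}
  \qquad(a,b\in\Add(\nu),\ a\neq b).
\end{equation}
Hence, \eqref{key} says that $\pi g_1h_1^{-1}\iota=\iota'\pi'$, where
\begin{equation*}
  \iota'\rr=\sum_{a\in\Add(\nu)}\frac{p_\nu(a)}{\varphi(a)}\,\rr^a,\qquad
  \pi'\rr^a=(1+\theta/a)\,\varphi(a)\,\rr,
\end{equation*}
and $\pi'$ annihilates the nonmobile triples.  We conclude that
$\Omega=\iota\iota'\,\pi'\pi$.

\subsubsection{The quintic relations}
It suffices to show that $(g_1-h_1)\iota\iota'=0$ and $\pi'\pi(g_1-h_1)=0$.
On $\rr^{ab}$, the diagonal terms in~\eqref{local} coincide, because $c=a$.
The other terms are present only if $b\in\Add(\nu)$.  In that case, we put
$\ttt_{ab}=\sigma\rr^{ab}=\sigma'\rr^{ba}$, and~\eqref{phi} gives
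\begin{equation*}
  (g_1-h_1)\,\frac{\rr^{ab}}{\varphi(a)}
  =\frac{\eta(b/a)}{\varphi(b)}\,\ttt_{ba}
  -\frac{\eta(a/b)}{\varphi(a)}\,\ttt_{ab},
\end{equation*}
which is antisymmetric in $a$ and $b$.  By~\eqref{growth}, the coefficient
of $\rr^{ab}/\varphi(a)$ in $\iota\iota'\rr$ is
$p_\nu(a)p_\nu(b)/F(a/b)$, which is symmetric.  Therefore,
$(g_1-h_1)\iota\iota'=0$.

The map $\pi'\pi$ is nonzero only on the triples $\rr^{ab}$.  Because the
diagonal terms cancel on these, they can occur in $(g_1-h_1)\ttt$ only if
$\ttt$ is one of the $\ttt_{ab}$.  But
\begin{align*}
  \pi'\pi(g_1-h_1)\ttt_{ab}
  &=\pi'\pi\bigl(\zeta(a/b)\,\rr^{ba}-\eta(b/a)\,\rr^{ab}\bigr)\\
  &=(1+\theta/a)(1+\theta/b)
  \bigl(\zeta(a/b)\varphi(b)-\eta(b/a)\varphi(a)\bigr)\,\rr=0,
\end{align*}
again by~\eqref{phi}.  This proves \eqref{quintic} and
Theorem~\bref{Thm:action}.\qed

\section{The spectrum of Jucys--Murphy elements}\label{sec:spectrum}

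\begin{Thm}\label{Thm:spectrum}
  On a standard triple of weight $(x_1,\dots,x_n;y_1,\dots,y_m)$, the
  element $J_k$ acts by $x_k$ for $1\leq k\leq n$, and $J_{n+j}$ acts by
  $y_j$ for $1\leq j\leq m$.
\end{Thm}

\subsection{Proof}
By~\eqref{affine}, the operators $X_k$ and $Y_j$ satisfy the recursions
in~\eqref{JM}.  Since $X_1=1$, we have $J_k=X_k$ for $k\leq n$, and it only
remains to show that $D=J_{n+1}-Y_1$ vanishes.  By~\bref{lemma:J}, $D$
commutes with the $h_i$, and hence also with $X_n=J_n$.

The triples with $1'\in B$ span a subspace that is stable under the $h_i$
and is annihilated by~$e$.  On this subspace, $J_{n+1}=1=Y_1$.

Next, $e\iota=(1+\theta)\iota$ by~\eqref{small-loops}, and $1+\theta\neq0$.
Therefore, \bref{lemma:J} gives
\begin{equation*}
  J_{n+1}\,\iota\sss=-\theta X_n^{-1}\,\iota\sss=Y_1\,\iota\sss.
\end{equation*}
Thus, $D$ annihilates $\sum_bp_\mu(b)\sss^b$.  The terms of this sum are
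nonzero and have distinct $X_n$ eigenvalues, so $D$ annihilates every mobile
triple $\sss^b$.

Finally, let $(B,S,W)$ be any triple with $1'\in S$.  Then $1'$ stands in a
corner of $\Lambda$, and $(B,S,W_0)$ is mobile for any standard tableau
$W_0$ that has $n$ in this corner.  The kernel of $D$ contains $(B,S,W_0)$
and is stable under the $h_i$.  By~\bref{sec:connected}, it contains
$(B,S,W)$.\qed

\medskip

The theorem accounts for the entire spectrum, in view of the following
consequence (cf.~the semisimplicity criterion in~\cite{RS}).

\begin{Cor}\label{cor}
  The algebra $\qwB_{m,n}$ is semisimple, and the modules $\LL_{m,n}$
  attached to the different pairs $(\lambda',\lambda)$ are all its
  irreducible modules, without repetitions.
\end{Cor}
A weight determines both the triple and the pair $(\lambda',\lambda)$.
Indeed, each successive $x_k$ specifies an addable box.  Each successive
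$y_j$ specifies either a box to be added to $B$ or a corner to be removed
from what is left of $\Lambda$, and \eqref{generic} excludes any ambiguity.
Hence, the modules are pairwise nonisomorphic, and every submodule is
spanned by triples.

By~\bref{sec:connected}, a submodule containing one triple of shape
$\Lambda$ contains all of them.  Applying~\eqref{e-acts}, whose coefficients
are nonzero, we can move any corner of $\Lambda$ outside $\lambda$ to any
other admissible position.  These moves are reversible, and they connect
every $\Lambda$ to the diagram with all $f$ additional boxes in the first
row.  This proves irreducibility.

With $\|\cdot\|$ denoting the number of standard tableaux, the branching
rule for symmetric groups gives
$\sum_\Lambda\|\Lambda/\lambda\|\,\|\Lambda\|=\frac{n!}{(n-f)!}\|\lambda\|$.
Therefore, $\dim\LL_{m,n}=f!\binom mf\binom nf\|\lambda'\|\,\|\lambda\|$.
The squares of these dimensions add up to
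$m!\,n!\sum_f\binom mf\binom nf=(m+n)!=\dim\qwB_{m,n}$, which finishes the
proof.\qed

\section{Outlook}
The contraction entered our calculations only through the function
$\Phi_\mu$: its zeros, its residues, and the factor that it acquires when a
box is added.  The same factor occurs for multipartitions.  It would
therefore be natural to try the cup--cap factorization for cyclotomic
versions of the algebra, where $\Phi_\emptyset$ has several zeros and poles;
we have not done this here.

\appendix

\section{Hecke algebras}\label{app:Hecke}
Formulas \eqref{h-acts} and \eqref{g-acts} are instances of the
Hoefsmit--Wenzl seminormal form and its extension to skew
shapes~\cite{H,W,R}.  We verify the relations by the usual intertwiner
argument.  To treat both families at once, we write $T_k$ for $h_{n-k}$.
Everything applies equally to $T_k=g_k$ after replacing $x$, $X$, $\sigma$,
and $\eta$ with $y$, $Y$, $\sigma'$, and $\zeta$.

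\subsection{Consecutive entries}
Any three consecutive components $x_k$, $x_{k+1}$, $x_{k+2}$ are distinct.
Indeed, by~\eqref{generic}, equal components must come from one diagonal of
one tableau.  Then the right and lower neighbors of the upper box carry two
entries strictly between the entries in question.

If the entries $k$ and $k+1$ are not adjacent in one tableau, they either
belong to different tableaux or occupy boxes one of which is strictly
northeast of the other.  In both cases, $\sigma_k\ttt$ is standard, and
$x_k/x_{k+1}\neq q^{\pm1}$ by~\eqref{generic}.  The coefficient of
$\sigma_k\ttt$ in $T_k\ttt$ is then nonzero.

\subsection{The quadratic relation}
If $\sigma_k\ttt$ is not standard, $T_k$ acts on $\ttt$ by $\alpha$ or
$\beta$.  Otherwise, with $x=x_k/x_{k+1}$, it acts on the span of $\ttt$ and
$\sigma_k\ttt$ with the trace $d(x)+d(1/x)=z$ and the determinant
$d(x)d(1/x)-F(x)=-1$.  Hence, $T_k^2=zT_k+1$.  Also, $xd(x)=d(x)-z$ gives
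$T_kX_k=X_{k+1}(T_k-z)$, that is,
\begin{equation}\label{affine}
  T_kX_kT_k=X_{k+1}.
\end{equation}
Clearly, $T_k$ commutes with $X_l$ for $l\neq k,k+1$, and with $T_l$ for
$|k-l|\geq2$.

\subsection{The braid relation}
We relabel three consecutive indices as $1,2,3$ and set
$\Delta=T_1T_2T_1-T_2T_1T_2$.  The above relations give
\begin{align*}
  T_1T_2T_1X_1&=X_3T_1(T_2-z)(T_1-z)=X_3(T_1T_2T_1-zT_1T_2-z),\\
  T_2T_1T_2X_1&=X_3(T_2-z)(T_1-z)T_2=X_3(T_2T_1T_2-zT_1T_2-z).
\end{align*}
Thus, $\Delta X_1=X_3\Delta$.  The relations used are invariant under
reversing all words, so $X_1\Delta=\Delta X_3$ as well.

The vector $\Delta\ttt$ is a combination of triples obtained by permuting
three entries of $\ttt$.  Because $x_1$, $x_2$, $x_3$ are distinct, the only
triple that can occur is the one with the order of these entries reversed.
If it is standard, then all six permutations are, and its coefficient in
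both $T_1T_2T_1\ttt$ and $T_2T_1T_2\ttt$ is
$\eta(x_1/x_2)\eta(x_1/x_3)\eta(x_2/x_3)$.  Hence, $\Delta=0$.

\subsection{Connectedness}\label{sec:connected}
Two different standard fillings of the same boxes order some pair of boxes
oppositely, and this pair can be chosen to carry consecutive entries in the
first filling.  Transposing these entries keeps that filling standard and
reduces the number of such pairs.  Any two standard fillings are therefore
connected by transpositions whose coefficients in the $T_k$ are nonzero.

Consequently, a subspace that contains $(B,S,W)$ and is stable under the
$h_i$ contains all triples with the same $(B,S)$.  If it is also stable
under the $g_j$, it contains all triples of the same shape.

\end{document}
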